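\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nk}[2]{\|#1\|_{(#2)}}
\newcommand{\trn}[1]{\|#1\|_{\mathrm{tr}}}
\newcommand{\hsn}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

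\title[Zero-free generating functions for gapped spin chains]{Zero-free Generating Functions and Large Deviations\\ for Gapped Quantum Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moment generating function of an extensive observable in the ground state of a gapped quantum spin chain has no zeros in a complex disc whose radius does not depend on the length of the chain. We use only that the state is pure and that its correlations decay exponentially. Consequences include a large deviation principle near the mean for every translation-invariant gapped ground state, a Berry--Esseen bound without logarithmic loss, and the absence of dynamical phase transitions at short times. The proof adapts a self-bounding argument of Huang and Li for Markov chains.
\end{abstract}

\maketitle

\section{Introduction}

The fine fluctuations of a sum of weakly dependent terms are controlled by the complex zeros of its moment generating function. If the zeros stay away from the origin as the number of terms grows, then the classical limit theorems for independent sums continue to hold with their usual rates. It is natural to expect this behavior in a gapped quantum spin chain at zero temperature. Let $\psi$ be the unique ground state of a nearest-neighbor Hamiltonian on $N$ sites, with interaction strength $J$ and spectral gap $\gamma$, and write $\av{x}=\langle\psi,x\psi\rangle$. Let $A=\sum_{k=1}^Nf_k$, where $f_k$ acts on the sites $k,\dots,k+r$ and $\|f_k\|\le M$. The $f_k$ need not commute. Measuring $A$ produces a random variable $X$ with $\E e^{zX}=\av{e^{zA}}$, and we ask whether the gap alone keeps the zeros of this function away from $z=0$.

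We show that it does. There is a length $L$ of order $r+J/\gamma$ such that
\begin{equation}\label{eq:main}
\av{e^{zA}}\ne0\quad\text{and}\quad\bigl|\log\av{e^{zA}}-z\av{A}\bigr|\lesssim LNM^2|z|^2\qquad\text{for all complex }|z|\le\frac1{200LM}.
\end{equation}
The estimate does not depend on the local dimensions, and it requires neither translation invariance nor frustration-freeness. It holds for every pure state with exponentially decaying correlations (Theorem \ref{thm:main}). It has three main consequences.
\begin{enumerate}
\item In every translation-invariant gapped ground state of an infinite chain, the scaled cumulant generating function exists and is analytic near the origin. If the variance per site is positive, a large deviation principle holds on an interval around the mean (Theorem \ref{thm:LDP}).
\item If $\Var X$ is of order $N$, then the standardized law of $X$ is within $O(N^{-1/2})$ of the Gaussian in Kolmogorov distance (Theorem \ref{thm:BE}). This rate is optimal already for product states.
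\item After a quench from $\psi$ to any finite-range Hamiltonian $A$, the return amplitude $\av{e^{-\ii tA}}$ has no zeros up to a time independent of $N$.
\end{enumerate}

Large deviations in quantum spin systems are well understood in several other situations. High-temperature states were treated by Neto\v{c}n\'y and Redig \cite{NR} and by Lenci and Rey-Bellet \cite{LRB}. Ogata \cite{Og}, extending work of Hiai, Mosonyi and Ogawa \cite{HMO}, proved the full large deviation principle for chains at every positive temperature and for finitely correlated states. At zero temperature there are also perturbative results, such as that of De Roeck, Maes, Neto\v{c}n\'y and Sch\"utz \cite{DMNS} for the disordered ground state of the transverse-field Ising model. These proofs rest on a convergent expansion or on a transfer operator with good spectral properties. A general gapped ground state comes with neither. To our knowledge the existence of a rate function for such a state has remained open, even arbitrarily close to the mean; see \cite{Ku} for a discussion of the known cases.

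What has been available under a gap alone is a family of upper bounds. Kuwahara, Arad, Amico and Vedral \cite{KAAV} and Anshu \cite{An} bound the probability of a deviation of size $x$ by $\exp(-cx/\sqrt N)$. For sums of one-site terms one can instead apply the inequality of Merlev\`ede, Peligrad and Rio \cite{MPR} to the measurement outcomes. When $x$ is of order $N$, this gives $\exp(-cN/(\log N\log\log N))$. Anshu and Metger \cite{AM} obtain Gaussian tails for injective matrix product states and sublinear $x$. Upper bounds of this kind neither identify a rate function nor locate complex zeros.

The central limit theorem for mixing quantum states goes back to Goderis and Vets \cite{GV}. The best rate we know for states with a finite correlation length is due to Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra and Scandi \cite{CBGAS}. It applies to mixed states in every dimension, and it is $N^{-1/2}$ times a power of $\log N$. Zeros of the return amplitude are the mechanism behind the dynamical phase transitions of Heyl, Polkovnikov and Kehrein \cite{HPK}. Wild and Alhambra \cite{WA} exclude them at short times when the initial state is a product state.

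Our proof takes its main idea from Huang and Li \cite{HL}, who study the conditional moment generating function $G$ of a sum along a Markov chain. One step of the chain changes the sum only by boundary terms, so $G$ is almost invariant. An iterated Poincar\'e inequality then bounds the fluctuation of $G$ by a small multiple of $G$ itself. Thus the norm of $G$ is controlled by its mean, and the recursion for the mean closes. We run this argument along the spin chain. Purity plays the role of the Markov property, and the Schmidt space of a cut plays the role of the state space. No Poincar\'e inequality is at hand, since decay of correlations applies only to bounded operators. The new ingredient is a hierarchy of self-bounding estimates that needs nothing more. It also does not use positivity of $G$, which is why it reaches complex $z$.

The result has definite limits. Under decay of correlations alone, \eqref{eq:main} is false for mixed states and false in two dimensions, and the radius has the best possible order in the correlation length. We do not prove a large deviation principle far from the mean, and we have not optimized the constants.

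Section \ref{sec:finite} proves \eqref{eq:main} and the Berry--Esseen bound on finite chains. Section \ref{sec:infinite} passes to infinite chains and proves the large deviation principle. Appendix \ref{sec:examples} contains the counterexamples just mentioned, and Appendix \ref{sec:clustering} proves the form of the clustering theorem that we use.

\section{Generating functions on finite chains}\label{sec:finite}

\subsection{Setting}
Let $\psi$ be a unit vector in $\cH_1\otimes\dots\otimes\cH_N$, where each $\cH_k$ has finite dimension. To avoid boundary cases, we adjoin a one-dimensional site at every position $k>N$. For $k\ge0$, let $\cA_{\le k}$ and $\cA_{>k}$ be the algebras of operators acting on the sites $\le k$ and $>k$, respectively. The symbol $\|\cdot\|$ denotes the operator norm or the norm of a vector. Put
\[
\alpha(t):=\sup\bigl\{|\av{ab}-\av a\av b|:\ k\ge0,\ a\in\cA_{\le k},\ b\in\cA_{>k+t},\ \|a\|,\|b\|\le1\bigr\}.
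\]
We assume that there are $C_0\ge1$ and $\xi>0$ such that
\begin{equation}\label{eq:cluster}
\alpha(t)\le C_0e^{-t/\xi}\qquad\text{for all integers }t\ge1.
\end{equation}
For the unique ground state of a nearest-neighbor Hamiltonian, this holds with $C_0=9$ and $\xi=1+30J/\gamma$ by Lemma \ref{lem:clustering}, which also covers longer ranges. A ring is reduced to an open chain by merging the sites $k$ and $N+1-k$.

Let $A=\sum_{k=1}^Nf_k$, where $f_k$ acts on the sites $k,\dots,k+r$ with $r\ge1$, and $\|f_k\|\le M$. Our bounds involve the parameters
\begin{equation}\label{eq:param}
L:=\max\bigl\{r,\lceil\xi\log(2^{36}C_0)\rceil\bigr\},\qquad R:=\frac1{200LM},\qquad V:=10^4L\sum_{k=1}^N\|f_k\|^2 .
\end{equation}
If we group the sites into consecutive blocks of length $L$, the chain of blocks satisfies
\begin{equation}\label{eq:fast}
\alpha(t)\le2^{-36t}\qquad\text{for all }t\ge1.
\end{equation}
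We work under \eqref{eq:fast} until the proof of Theorem \ref{thm:main}, where the grouping is undone.

For $x\in\cA_{>k}$, define the seminorm
\[
\nk xk:=\sup\bigl\{|\av{ax}|:\ a\in\cA_{\le k},\ \|a\|\le1\bigr\}.
\]
It is the analogue of the $L_1$ norm of the conditional expectation of $x$ given the first $k$ sites. Clearly $|\av x|\le\nk xk\le\|x\|$. If $k<j$, $x\in\cA_{>j}$, and $w$ acts on the sites $k+1,\dots,j$, then the definitions give
\begin{align}
\nk{wx}k&\le\|w\|\,\nk xj,\label{eq:F1}\\
\nk{x-\av x}k&\le\alpha(j-k)\|x\|.\label{eq:F2}
\end{align}
For $p,q\in\cA_{>k}$ and $a\in\cA_{\le k}$ we have $\av{ap^*q}=\langle p\psi,aq\psi\rangle$, so
\begin{equation}\label{eq:F3}
\nk{p^*q}k\le\|p\psi\|\,\|q\psi\|.
\end{equation}
Finally, let $\rho_k$ be the reduced density matrix of $\psi$ on the sites $>k$. For $x\in\cA_{>k}$,
\begin{equation}\label{eq:pure}
\nk xk=\trn{\rho_k^{1/2}x\rho_k^{1/2}},\qquad\|x\psi\|=\hsn{x\rho_k^{1/2}},
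\end{equation}
in terms of the trace and Hilbert--Schmidt norms. Indeed, a Schmidt decomposition $\psi=\sum_is_i\,u_i\otimes v_i$ gives $\av{ax}=\sum_{i,j}\langle u_i,au_j\rangle\,s_i\langle v_i,xv_j\rangle s_j$, and the matrix $(\langle u_i,au_j\rangle)$ can be any contraction. The first identity in \eqref{eq:pure} is where purity enters.

\subsection{A smoothing inequality}
Here we prove the inequality that replaces the iterated Poincar\'e inequality of \cite{HL}. We begin with a quantitative form of Uhlmann's theorem \cite{Uh}. Decoupling steps of this kind are familiar from proofs of the area law \cite{BH}.

\begin{lemma}\label{lem:uhlmann}
Let $k<j$ and $p\in\cA_{>j}$. There is $\tilde p\in\cA_{>k}$ such that
\[
\|\tilde p\|\le\|p\psi\|\quad\text{and}\quad\|(p-\tilde p)\psi\|\le\alpha(j-k)^{1/2}\|p\|.
\]
\end{lemma}

\begin{proof}
Let $c=\|p\psi\|^2=\av{p^*p}$ and $S=\rho_k^{1/2}p^*p\rho_k^{1/2}$. By \eqref{eq:F2} and \eqref{eq:pure}, $\trn{S-c\rho_k}\le\alpha(j-k)\|p\|^2$. Write the polar decomposition $p\rho_k^{1/2}=US^{1/2}$ with $U\in\cA_{>k}$, and set $\tilde p=\sqrt c\,U$. Then
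\[
\|(p-\tilde p)\psi\|^2=\hsn{U\bigl(S^{1/2}-(c\rho_k)^{1/2}\bigr)}^2\le\trn{S-c\rho_k}.
\]
The last step is the Powers--St{\o}rmer inequality \cite{PS}: $\hsn{S^{1/2}-T^{1/2}}^2\le\trn{S-T}$ for positive semidefinite $S,T$.
\end{proof}

The next lemma says that moving the cut to the left replaces the operator norm of $b$ by its seminorm, up to a small error. This remains true when an arbitrary operator is inserted between the two cuts.

\begin{lemma}\label{lem:smooth}
Let $k<j$, let $b\in\cA_{>j}$, and let $w$ act on the sites $k+1,\dots,j$. If $\varepsilon>0$ and $\alpha(j-k)\le\varepsilon$, then there is $b'\in\cA_{>k}$ such that
\[
\|b'\|\le\|w\|\,\nk bj\quad\text{and}\quad\nk{wb-b'}k\le4\varepsilon^{1/4}\|w\|\bigl(\|b\|\,\nk bj\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|w\|=1$ and $b\neq 0$. Write $B=\|b\|$ and $m=\nk bj$.

We first factor $b$. Let $\Pi$ be the support projection of $\rho_j$, and let $\rho_j^{-1/2}$ denote the inverse of $\rho_j^{1/2}$ on its support. Take the polar decomposition $\rho_j^{1/2}b\rho_j^{1/2}=U|S|$, and set
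\[
p_0=|S|^{1/2}U^*\rho_j^{-1/2},\qquad q_0=|S|^{1/2}\rho_j^{-1/2},\qquad b_0=p_0^*q_0=\Pi b\Pi .
\]
These operators lie in $\cA_{>j}$. By \eqref{eq:pure},
\[
\|p_0\psi\|^2\le m,\qquad\|q_0\psi\|^2\le m,\qquad\|b_0\|\le B,\qquad\nk{b-b_0}j=0 .
\]

Next we truncate the factors. For $T>0$, let $P$ and $Q$ be the spectral projections of $p_0^*p_0$ and $q_0^*q_0$ for the interval $[0,T]$, and put $p=p_0P$ and $q=q_0Q$. Then $\|p\|^2,\|q\|^2\le T$ and $\|p\psi\|^2,\|q\psi\|^2\le m$. Markov's inequality gives $\|(1-P)\psi\|^2,\|(1-Q)\psi\|^2\le m/T$. Since $b_0-p^*q=(1-P)b_0+Pb_0(1-Q)$, we obtain from \eqref{eq:F1} and \eqref{eq:F3} that
\[
\nk{wb-wp^*q}k\le\nk{b-p^*q}j\le2B\sqrt{m/T}.
\]

Finally, let $\tilde p,\tilde q$ be given by Lemma \ref{lem:uhlmann}, and set $b'=\tilde p^*w\tilde q$. Then $\|b'\|\le m$. Because $w$ commutes with $p^*$,
\[
wp^*q-b'=(p-\tilde p)^*wq+\tilde p^*w(q-\tilde q),
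\]
and \eqref{eq:F3} bounds the seminorm $\nk{\cdot}k$ of each term by $\sqrt{\varepsilon Tm}$. The total error is at most $2B\sqrt{m/T}+2\sqrt{\varepsilon Tm}$. Take $T=B/\sqrt\varepsilon$.
\end{proof}

\subsection{Exponential moment bound}
Let $a_1,\dots,a_N$ be operators such that $a_m$ acts on the sites $m,m+1$ and $\|a_m\|\le1$. For $\mathbf z\in\C^N$ and $k\ge0$, define
\[
E_k(\mathbf z):=\exp\Bigl(\sum_{k<m\le N}z_ma_m\Bigr)\in\cA_{>k}.
\]
We will control $\av{E_0}$ and its first derivatives at the same time. Fix $\mathbf z$, an index $l$, and $\zeta\in\C$, with $\|\mathbf z\|_\infty\le1/100$ and $|\zeta|\le1/100$. Put
\[
D:=1+\zeta\frac{\partial}{\partial z_l},\qquad G_k:=DE_k(\mathbf z),\qquad Z_k:=\av{G_k}.
\]
Note that $G_k=1$ for $k\ge N$. The following lemma shows that moving the cut changes $G_k$ only by boundary factors. It is a one-dimensional instance of the usual cluster expansion of an exponential; compare \cite{Ha,KGKRE}.

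\begin{lemma}\label{lem:shift}
Let $\eta=1/40$. For all $0\le k<j$ there is a finite expansion
\[
G_k=\sum_{i\ge j}W_iG_i,\qquad\|W_i\|\le(1+\eta)^{j-k-1}\eta^{\,i-j},
\]
where $W_i$ acts on the sites $k+1,\dots,i$. If $j=k+1$, then $W_j=1$.
\end{lemma}

\begin{proof}
Expand $E_k$ as a sum over words $(m_1,\dots,m_n)$ in the letters $k+1,\dots,N$, where a word contributes $z_{m_1}a_{m_1}\cdots z_{m_n}a_{m_n}/n!$. Classify the words by the smallest integer $i\ge j$ that does not occur in them. A word of class $i$ is a shuffle of two words. The first, $u$, uses only letters $<i$ and contains each of $j,\dots,i-1$. The second, $u'$, is an arbitrary word in the letters $>i$. The letters of $u$ act on sites $\le i$ and those of $u'$ act on sites $>i$, so all $\binom{|u|+|u'|}{|u|}$ shuffles give the same product. Hence class $i$ sums to $w_iE_i$, where $w_i$ is the sum of the contributions of the words $u$. Only finitely many classes occur, and $w_j=1$ if $j=k+1$.

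The factors $w_i$ and $E_i$ depend on disjoint sets of variables. Therefore $D(w_iE_i)=W_iG_i$ with $W_i=Dw_i$. The Taylor coefficients of $w_i$ are bounded in norm by those of
\[
\prod_{k<m<j}e^{z_m}\prod_{j\le m<i}(e^{z_m}-1),
\]
and $D$ affects at most one factor of this product. With $\theta=1/100$, we have $e^\theta+\theta e^\theta\le e^{2\theta}\le1+\eta$, and so also $e^\theta-1+\theta e^\theta\le\eta$. This gives the bound on $W_i$.
\end{proof}

We come to the self-bounding estimate. Statement (b) below, which bounds a norm of $G_k$ by its mean, is the counterpart of the central estimate in \cite{HL}. Statement (c) is what allows it to propagate.

\begin{proposition}\label{prop:self}
Assume \eqref{eq:fast}, and let $\lambda=11/10$. For every $k\ge0$ the following hold.
\begin{enumerate}
\item[(a)] $Z_k\ne0$ and $|Z_{k+1}|\le\lambda|Z_k|$.
\item[(b)] $\nk{G_k}k\le2|Z_k|$.
\item[(c)] For every integer $s\ge1$ there is $b\in\cA_{>k}$ with
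\[
\|b\|\le4^s|Z_k|\quad\text{and}\quad\nk{G_k-b}k\le8^{-s}|Z_k|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge N$ all three statements hold, with $b=1$. We proceed by downward induction, and assume them for all indices larger than $k$.

\emph{Proof of} (a). Apply Lemma \ref{lem:shift} with $j=k+1$. By \eqref{eq:F1}, and by (a) and (b) for larger indices,
\begin{equation}\label{eq:onestep}
\nk{G_k-G_{k+1}}k\le\sum_{d\ge1}\eta^d\cdot2|Z_{k+1+d}|\le\frac{2\eta\lambda}{1-\eta\lambda}|Z_{k+1}|\le0.06\,|Z_{k+1}|.
\end{equation}
In particular, $|Z_k|\ge0.94\,|Z_{k+1}|$, which implies (a).

\emph{Proof of} (b). Take $b$ from (c) for the index $k+1$ and $s=1$. By \eqref{eq:F1} and \eqref{eq:F2},
\[
\nk{G_{k+1}-Z_{k+1}}k\le\nk{b-\av b}k+2\nk{G_{k+1}-b}{k+1}\le\Bigl(4\cdot2^{-36}+\frac14\Bigr)|Z_{k+1}|.
\]
Together with \eqref{eq:onestep} and (a), this gives $\nk{G_k}k\le1.32\,|Z_{k+1}|\le2|Z_k|$.

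\emph{Proof of} (c). Fix $s\ge1$, and apply Lemma \ref{lem:shift} with $j=k+s$. Put $c_i=\|W_i\|\,|Z_i|$. By (a), $|Z_i|\le\lambda^{i-k}|Z_k|$, and therefore
\begin{equation}\label{eq:weights}
\sum_{i\ge j}c_i\le\frac{\lambda^{2s-1}}{1-\eta\lambda}|Z_k|\le\lambda^{2s}|Z_k|.
\end{equation}
For each $i\ge j$, use (c) at the index $i$ with $2s$ in place of $s$. In view of (b), this gives $b_i\in\cA_{>i}$ with
\[
\|b_i\|\le16^s|Z_i|,\qquad\nk{G_i-b_i}i\le64^{-s}|Z_i|,\qquad\nk{b_i}i\le3|Z_i|.
\]
Since $i-k\ge s$, Lemma \ref{lem:smooth} applies to $W_i$ and $b_i$ with $\varepsilon=2^{-36s}$. It yields $b_i'\in\cA_{>k}$ with
\[
\|b_i'\|\le3c_i,\qquad\nk{W_ib_i-b_i'}k\le4\sqrt3\cdot2^{-9s}4^sc_i\le7\cdot128^{-s}c_i .
\]
Let $b=\sum_ib_i'$. By \eqref{eq:weights}, $\|b\|\le3\lambda^{2s}|Z_k|\le4^s|Z_k|$. By \eqref{eq:F1} and \eqref{eq:weights},
\[
\nk{G_k-b}k\le\bigl(64^{-s}+7\cdot128^{-s}\bigr)\lambda^{2s}|Z_k|\le\frac92\Bigl(\frac{1.21}{64}\Bigr)^s|Z_k|\le8^{-s}|Z_k|.
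\]
This closes the induction.
\end{proof}

The freedom in $\zeta$ now turns nonvanishing into a bound on the logarithm. The passage from a zero-free region to a bound on the Hessian follows the proofs of spectral independence in \cite{AASV,CLV}.

\begin{corollary}\label{cor:poly}
Assume \eqref{eq:fast}. Then $\av{E_0(\mathbf z)}\ne0$ for $\|\mathbf z\|_\infty\le1/100$. Its analytic logarithm $F$, normalized by $F(0)=0$, satisfies
\[
\Bigl|F(\mathbf z)-\sum_mz_m\av{a_m}\Bigr|\le10^4\sum_m|z_m|^2\qquad\text{for }\|\mathbf z\|_\infty\le1/200 .
\]
\end{corollary}

\begin{proof}
Proposition \ref{prop:self} with $\zeta=0$ gives the first claim. For general $|\zeta|\le1/100$ it gives $1+\zeta\,\partial_lF(\mathbf z)\ne0$. Hence $|\partial_lF|\le100$ on the polydisc of radius $1/100$, for every $l$.

Let $\|\mathbf z\|_\infty\le1/200$ and $\|\mathbf u\|_\infty\le1$. Cauchy's estimate for the function $y\mapsto\partial_lF(\mathbf z+y\mathbf u)$ on $|y|\le1/200$ shows that $|\sum_mu_m\partial_m\partial_lF(\mathbf z)|\le2\cdot10^4$. Optimizing over $\mathbf u$, we find that all absolute row sums of the Hessian of $F$ are at most $2\cdot10^4$. The Hessian is symmetric, so its quadratic form at any vector $\mathbf v$ is at most $2\cdot10^4\sum_m|v_m|^2$ in modulus. Taylor's formula along the segment from $0$ to $\mathbf z$ finishes the proof, since $\partial_mF(0)=\av{a_m}$.
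\end{proof}

\begin{theorem}\label{thm:main}
Let $\psi$ be a pure state satisfying \eqref{eq:cluster}, and let $A$, $R$ and $V$ be as in \eqref{eq:param}. For every complex $z$ with $|z|\le R$, we have $\av{e^{zA}}\ne0$ and
\begin{equation}\label{eq:thm}
\bigl|\log\av{e^{zA}}-z\av A\bigr|\le V|z|^2,
\end{equation}
where the logarithm is the analytic branch that vanishes at $z=0$.
\end{theorem}

\begin{proof}
Group the sites into blocks of length $L$, so that \eqref{eq:fast} holds. Let $B_m$ be the sum of the $f_k$ with $k$ in the $m$-th block. Since $r\le L$, the operator $B_m$ acts on the blocks $m$ and $m+1$. Moreover, $\|B_m\|\le LM$, and $\sum_m\|B_m\|^2\le L\sum_k\|f_k\|^2$ by the Cauchy--Schwarz inequality. Apply Corollary \ref{cor:poly} with $a_m=B_m/\|B_m\|$ and $z_m=z\|B_m\|$, taking $a_m=0$ if $B_m=0$.
\end{proof}

For self-adjoint $A$ and $z=-\ii t$, the theorem says that the return amplitude does not vanish for $|t|\le R$.

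\subsection{Berry--Esseen bound}
Let $A$ be self-adjoint, and let $X$ be distributed according to the spectral measure of $A$ in the state $\psi$. Write $\sigma^2=\Var X$, let $\kappa_p$ be the $p$-th cumulant of $X$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:BE}
Under the assumptions of Theorem \ref{thm:main}, we have $|\kappa_p|\le p!\,VR^{2-p}$ for all $p\ge2$. If $\sigma>0$, then
\begin{equation}\label{eq:BE}
\sup_{x\in\mathbb R}\bigl|\Prob{X-\E X\le\sigma x}-\Phi(x)\bigr|\le\frac{30V}{R\sigma^3}=6\cdot10^7\,\frac{L^2M\sum_k\|f_k\|^2}{\sigma^3}.
\end{equation}
\end{theorem}

\begin{proof}
The function $g(z)=z^{-2}\log\E e^{z(X-\E X)}$ is analytic and bounded by $V$ on $|z|\le R$, and $g(0)=\sigma^2/2$. Cauchy's estimate gives the cumulant bound, and in particular $\sigma^2\le2V$. The Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
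\Bigl|\log\E e^{z(X-\E X)}-\frac{\sigma^2z^2}2\Bigr|\le\frac{2V|z|^3}R\qquad\text{for }|z|\le R.
\end{equation}
Let $\varphi$ be the characteristic function of $(X-\E X)/\sigma$. Put $\beta=2V/(R\sigma^3)$ and $T=1/(4\beta)$, so that $T/\sigma\le R/4$. For $|t|\le T$, \eqref{eq:schwarz} shows that $|\log\varphi(t)+t^2/2|\le\beta|t|^3\le t^2/4$. Consequently, $|\varphi(t)-e^{-t^2/2}|\le\beta|t|^3e^{-t^2/4}$. By Esseen's smoothing inequality \cite[Section XVI.3]{Fe}, the left side of \eqref{eq:BE} is at most
\[
\frac1\pi\int_{-T}^T\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}\le\Bigl(\frac4{\sqrt\pi}+\frac{96}{\pi\sqrt{2\pi}}\Bigr)\beta\le15\beta.\qedhere
\]
\end{proof}

When $\sigma^2$ is of order $N$, the right side of \eqref{eq:BE} is $O(N^{-1/2})$. This removes the logarithmic factor of \cite{CBGAS} for pure states on a chain. The cumulants grow only like $p!$, as for bounded independent summands, which is also the hypothesis behind Cram\'er's expansion of tail probabilities \cite{SS}.

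The real part of the disc gives, as a by-product, the tail bound
\begin{equation}\label{eq:tail}
\Prob{|X-\E X|\ge N\delta}\le2\exp\Bigl(-\frac{N\delta^2}{4\cdot10^4LM^2}\Bigr),\qquad\delta\ge0 .
\end{equation}
Indeed, the event is empty for $\delta>2M$, and otherwise we apply Markov's inequality and \eqref{eq:thm} with $z=\pm\delta/(2\cdot10^4LM^2)$. Theorem \ref{thm:main} is more delicate than such a bound: Example \ref{ex:mixed} gives a mixed state whose density with respect to a product measure is at most $2$, which satisfies \eqref{eq:cluster}, and whose zeros nevertheless approach the origin.

\section{Large deviations on infinite chains}\label{sec:infinite}

\subsection{Setting}
Let $\cA$ be the quasi-local algebra of a chain of $d$-level systems indexed by $\Z$, with half-chain subalgebras $\cA_{\le k}$ and $\cA_{>k}$. Let $\omega$ be a pure state on $\cA$ with GNS triple $(\cH_\omega,\pi,\Omega)$. Define $\alpha(t)$ as before, using $\omega$ and all $k\in\Z$. We assume that \eqref{eq:cluster} holds and that $\omega$ has the \emph{split property}, that is, $\pi(\cA_{\le0})''$ is a factor of type I.

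These assumptions cover all gapped ground states. Precisely, let $\omega$ be a pure ground state of a uniformly bounded finite-range interaction. Suppose that its GNS Hamiltonian $H_\omega\ge0$ has kernel $\C\Omega$ and no spectrum in $(0,\gamma)$. Then \eqref{eq:cluster} holds by Lemma \ref{lem:clustering}, and the split property holds by a theorem of Matsui \cite{Ma}. Only the gap in the bulk is needed, so chains with edge modes are included.

In this section, $L$ and $R$ are defined by \eqref{eq:param} with $2C_0$ in place of $C_0$, and $v:=10^4LM^2$. Let $A_n=\sum_{k=1}^nf_k$, with $f_k$ as in Section \ref{sec:finite}.

\subsection{Exponential moment bound}

\begin{proposition}\label{prop:infinite}
For all $n\ge1$ and $|z|\le R$, we have $\omega(e^{zA_n})\ne0$. The function $\Lambda_n(z):=n^{-1}\log\omega(e^{zA_n})$ satisfies
\[
\bigl|\Lambda_n(z)-z\,\omega(A_n)/n\bigr|\le v|z|^2 .
\]
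\end{proposition}

\begin{proof}
Let $m=n+r$. By purity and the split property, we can write
\[
\cH_\omega=\cK_-\otimes(\C^d)^{\otimes m}\otimes\cK_+,
\]
where $\pi(\cA_{\le0})''$ and $\pi(\cA_{>m})''$ are the algebras of all bounded operators on $\cK_-$ and $\cK_+$. Regard this as a chain of $m+2$ sites. By Kaplansky's density theorem, $\Omega$ satisfies \eqref{eq:cluster} on this chain.

Choose finite-rank projections on $\cK_-$ and $\cK_+$ that increase to the identities, and let $\psi_l$ be the normalized projections of $\Omega$. Then $\psi_l\to\Omega$ in norm, and $\psi_l$ is a pure state of a chain with finite-dimensional sites. Replacing $\Omega$ by $\psi_l$ changes a covariance of two contractions by at most $6\|\psi_l-\Omega\|$, and only the values $t\le m$ matter in \eqref{eq:cluster}. Hence, for large $l$, the state $\psi_l$ satisfies \eqref{eq:cluster} with $2C_0$ in place of $C_0$.

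Theorem \ref{thm:main} applies to $\psi_l$ with $V\le nv$. The functions $\langle\psi_l,e^{zA_n}\psi_l\rangle$ converge to $\omega(e^{zA_n})$ uniformly on $|z|\le R$, and their logarithms are bounded uniformly in $l$. So the limit has no zeros and obeys the same estimate.
\end{proof}

From now on, suppose that $\omega$ is translation-invariant and that the $f_k$ are the translates of a single self-adjoint operator $f$.

\begin{corollary}\label{cor:limit}
The functions $\Lambda_n$ converge locally uniformly on $|z|<R$ to an analytic function $\Lambda$.
\end{corollary}

\begin{proof}
The $\Lambda_n$ are uniformly bounded by Proposition \ref{prop:infinite}. By Montel's theorem, it suffices to show that each derivative $\Lambda_n^{(p)}(0)$ converges. This is clear for $p\le1$, so let $p\ge2$ and put
\[
u(x_1,\dots,x_p):=\frac{\partial^p}{\partial y_1\cdots\partial y_p}\log\omega\bigl(e^{y_1x_1+\dots+y_px_p}\bigr)\Big|_{y=0}.
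\]
This is a fixed polynomial in the expectations of products of at most $p$ of the $x_i$, and it is linear in each $x_i$. Thus
\[
\Lambda_n^{(p)}(0)=\frac1n\sum_{k_1,\dots,k_p=1}^nu(f_{k_1},\dots,f_{k_p}).
\]
Let $g$ be the largest gap between consecutive points among $k_1,\dots,k_p$, and suppose that $g\ge r+2$. Replace $\omega$ by the product of its restrictions to the two sides of this gap. The logarithm then splits into a sum, so $u$ becomes zero. On the other hand, the expectation of a product of $q$ factors changes by at most $M^q\alpha(g-r-1)$. Hence
\[
|u(f_{k_1},\dots,f_{k_p})|\le Ce^{-g/\xi},\qquad g\ge\max_{i,j}|k_i-k_j|/(p-1),
\]
with $C$ independent of the $k_i$. After enlarging $C$, this holds for all $g$. By translation invariance and dominated convergence, $\Lambda_n^{(p)}(0)$ tends to the absolutely convergent sum of $u(f_0,f_{k_2},\dots,f_{k_p})$ over $k_2,\dots,k_p\in\Z$.
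\end{proof}

In particular, the return rate $-\lim_nn^{-1}\log|\omega(e^{-\ii tA_n})|^2=-2\operatorname{Re}\Lambda(-\ii t)$ exists and is real analytic for $|t|<R$. No dynamical phase transition occurs before the time $R$.

\subsection{Large deviation principle}
Let $X_n$ be distributed according to the spectral measure of $A_n$ in the state $\omega$. By Corollary \ref{cor:limit}, the variance per site $s^2:=\lim_nn^{-1}\Var X_n=\Lambda''(0)$ exists.

\begin{theorem}\label{thm:LDP}
Let $\omega$ be a translation-invariant gapped ground state, or more generally a translation-invariant pure split state satisfying \eqref{eq:cluster}. Suppose that $s^2>0$. Then $\Lambda'$ maps $(-R,R)$ bijectively onto an open interval $\cJ$, which contains every $x$ with $|x-\omega(f)|\le s^4R/(32v)$. Define
\[
I(x):=\theta x-\Lambda(\theta)\qquad\text{for }x=\Lambda'(\theta)\in\cJ .
\]
For every nonempty open interval $U$ with endpoints in $\cJ$,
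\begin{equation}\label{eq:LDP}
\lim_{n\to\infty}\frac1n\log\Prob{\frac{X_n}n\in U}=-\inf_{x\in U}I(x).
\end{equation}
The function $I$ is real analytic near $\omega(f)$, where $I(x)=(x-\omega(f))^2/(2s^2)+O(|x-\omega(f)|^3)$.
\end{theorem}

\begin{proof}
Write $\bar f=\omega(f)=\Lambda'(0)$. On $(-R,R)$ the function $\Lambda$ is convex and analytic, and it is not affine. Hence $\Lambda'$ is strictly increasing. As in \eqref{eq:schwarz}, we have $s^2\le2v$ and
\[
\Lambda(\theta)-\theta\bar f\ge\frac{s^2\theta^2}2-\frac{2v|\theta|^3}R .
\]
For $\theta_0=s^2R/(8v)$, convexity then gives $\pm(\Lambda'(\pm\theta_0)-\bar f)\ge s^2\theta_0/4$. This proves the claim about $\cJ$. The function $I$ is the Legendre transform of $\Lambda$. It is therefore continuous and convex on $\cJ$, with minimum $I(\bar f)=0$, and its stated behavior near $\bar f$ follows from the inverse function theorem.

The rest is the usual tilting argument. If $x=\Lambda'(\theta)$ with $\theta\ge0$, then Markov's inequality gives $\Prob{X_n\ge nx}\le e^{-n(\theta x-\Lambda_n(\theta))}$. The same bound holds for the lower tail when $\theta\le0$. Applied at the point of $\overline U$ closest to $\bar f$, this gives the upper bound in \eqref{eq:LDP}.

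For the lower bound, let $x=\Lambda'(\theta)\in U$, and choose $\varepsilon>0$ with $(x-\varepsilon,x+\varepsilon)\subset U$. Let $\mathbb P_\theta$ have density $e^{\theta X_n-n\Lambda_n(\theta)}$ with respect to $\mathbb P$. Under $\mathbb P_\theta$, the variable $X_n/n$ has mean $\Lambda_n'(\theta)\to x$ and variance $\Lambda_n''(\theta)/n\to0$. Consequently,
\[
\Prob{\frac{X_n}n\in U}\ge e^{-n(\theta x+|\theta|\varepsilon-\Lambda_n(\theta))}\,\mathbb P_\theta\Bigl\{\Bigl|\frac{X_n}n-x\Bigr|<\varepsilon\Bigr\},
\]
and the last factor tends to one by Chebyshev's inequality. Let $n\to\infty$, then $\varepsilon\to0$, and optimize over $x\in U$.
\end{proof}

Ogata's theorem \cite{Og} gives the rate function on the whole line, but only for thermal and finitely correlated states. Theorem \ref{thm:LDP} covers every translation-invariant gapped ground state, on an interval determined by the gap, the interaction, the observable and its variance. We leave open whether the principle extends to the whole line in this generality.

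\appendix

\section{Sharpness of the assumptions}\label{sec:examples}

\begin{example}[The radius]
On $N\ge\xi\ge1$ qubits, let
\[
\psi=\sqrt{1-p}\,|0\cdots0\rangle+\sqrt p\,|1\cdots1\rangle,\qquad p=e^{-N/\xi},
\]
and let $A$ count the ones. Once a site is traced out, $\psi$ becomes a mixture of two product states with weights $1-p$ and $p$. Hence $\alpha(t)\le4p\le4e^{-t/\xi}$ for $1\le t\le N$, and \eqref{eq:cluster} holds with $C_0=4$. The function $\av{e^{zA}}=1-p+pe^{zN}$ has a zero of modulus at most $1/\xi+\pi/N$. Thus the order $1/\xi$ of the radius in Theorem \ref{thm:main} cannot be improved.
\end{example}

\begin{example}[The dimension]
Place the same state on an $n\times n$ grid, with $p=e^{-n}$. For contractions supported on two regions at graph distance $t\ge2$, the covariance is at most $4p\le4e^{-t/2}$. The correlation length is therefore bounded, but there is a zero of modulus at most $(n+\pi)/n^2$.
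\end{example}

\begin{example}[Purity]\label{ex:mixed}
Let $\ell\ge10$ with $\ell\equiv2\pmod4$, and put $N=\ell^2$ and $\tau=2/\sqrt\ell$. Divide $N$ classical spins $x_k=\pm1$ into $\ell$ consecutive blocks of length $\ell$, with block sums $S_1,\dots,S_\ell$. Consider the diagonal state whose density with respect to the uniform measure is
\[
1+e^{-\ell}\prod_{i=1}^\ell\sin(\tau S_i).
\]
A gap of $t\ge2\ell$ sites contains a whole block, and integrating out that block leaves the uniform measure. Hence $\alpha(t)=0$ for such $t$. For $t<2\ell$ we have $\alpha(t)\le3e^{-\ell}\le3e^{-t/2}$. So \eqref{eq:cluster} holds with $C_0=3$ and $\xi=2$ for every $\ell$.

For $X=\sum_kx_k$ and real $y$, the identity $\ii^\ell=-1$ gives
\[
\E e^{\ii yX}=(\cos y)^{\ell^2}-e^{-\ell}\Bigl(\frac{\cos^\ell(y-\tau)-\cos^\ell(y+\tau)}2\Bigr)^{\ell}.
\]
This real function equals $1$ at $y=0$. At $y=\tau$, the bound $\cos u\le e^{-u^2/2}$ on $[0,\pi/2]$ shows that the first term is at most $e^{-2\ell}$, while the quotient in parentheses is at least $(1-e^{-8})/2>e^{-1}$. The function is thus negative at $\tau$, and it has a zero of modulus less than $2N^{-1/4}$.
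\end{example}

\section{Exponential clustering for half-chains}\label{sec:clustering}

The next lemma is the clustering theorem of Hastings and Koma \cite{HK} and of Nachtergaele and Sims \cite{NS}. We need a version whose prefactor does not depend on the size of the supports, so we include the standard proof.

\begin{lemma}\label{lem:clustering}
Let $H=\sum_kh_k$, where $h_k$ is self-adjoint, acts on the sites $k,\dots,k+q$ with $q\ge1$, and satisfies $\|h_k\|\le J$. Consider either the unique ground state of a finite chain with spectral gap at least $\gamma$, or a gapped ground state of an infinite chain in the sense of Section \ref{sec:infinite}. Then \eqref{eq:cluster} holds with $C_0=9$ and $\xi=q+30q^2J/\gamma$.
\end{lemma}

\begin{proof}
It suffices to prove that $\alpha(t)\le3e^{-t/\xi}$ with $\xi=1+30J/\gamma$ when $q=1$. For general $q$, group the sites into blocks of length $q$ aligned with the cut. This replaces $J$ by $qJ$ and $t$ by $\lfloor t/q\rfloor$, at the cost of a factor at most $e$.

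Let $a\in\cA_{\le k}$ and $b\in\cA_{>k+t}$ be local contractions, and let $\tau_s$ be the Heisenberg evolution. We first recall the Lieb--Robinson bound \cite{LR} on a finite chain. Let $C_j(s)$ be the supremum of $\|[a,\tau_s(x)]\|$ over contractions $x\in\cA_{>j}$. For $j\ge k$, let $\tau_s'$ be the evolution generated by $H-h_j$, and put $U(s)=e^{\ii sH}e^{-\ii s(H-h_j)}$. Then $\tau_s(x)=U\tau_s'(x)U^*$, where $\tau_s'(x)\in\cA_{>j}$ commutes with $a$. Since $U'=\ii\tau_s(h_j)U$ and $h_j\in\cA_{>j-1}$, we get for $s\ge0$
\[
C_j(s)\le2\|U^*aU-a\|\le2J\int_0^sC_{j-1}(u)\,du .
\]
Negative times are treated in the same way. Iterating from $C_{k-1}\le2$ gives
\begin{equation}\label{eq:LR}
\|[a,\tau_s(b)]\|\le2\,\frac{(2J|s|)^{t+1}}{(t+1)!}.
\end{equation}
This bound passes to the infinite-volume dynamics. For an infinite chain, we carry out the rest of the proof in the GNS representation.

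Normalize $H$ so that $H\psi=0$, and let $Q$ be the projection onto $\psi^\perp$. The covariance to be bounded is $c=\av{aQb}=\av{bQa}$, and $|c|\le1$. Put
\[
g(s):=\av{[a,\tau_s(b)]}=\av{ae^{\ii sH}Qb}-\av{be^{-\ii sH}Qa}.
\]
For $T>0$, let $\phi(E)=\pi^{-1}\int s^{-1}\sin(sE)e^{-s^2/(2T^2)}\,ds=\operatorname{erf}(TE/\sqrt2)$. By the spectral theorem,
\[
\frac1{\pi\ii}\int g(s)e^{-s^2/(2T^2)}\,\frac{ds}s=\av{a\phi(H)Qb}+\av{b\phi(H)Qa}.
\]
Since $|1-\phi(E)|\le e^{-T^2\gamma^2/2}$ for $E\ge\gamma$, the right side differs from $2c$ by at most $2e^{-T^2\gamma^2/2}$.

Take $S=(t+1)/(2e^2J)$ and $T^2=S/\gamma$. By \eqref{eq:LR}, the range $|s|\le S$ contributes at most $4e^{-(t+1)}$ to the integral. Since $|g|\le2$, the range $|s|>S$ contributes at most $4e^{-S\gamma/2}/(S\gamma)$. Note that $S\gamma/2\ge t/\xi$. If $S\gamma\ge1$, we conclude that
\[
|c|\le\Bigl(1+\frac2\pi\Bigr)e^{-S\gamma/2}+\frac2\pi e^{-(t+1)}\le3e^{-t/\xi}.
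\]
If $S\gamma<1$, then $3e^{-t/\xi}>1\ge|c|$.
\end{proof}

\end{document}
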